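\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Irrationally Neutral Curves]{Orbits Asymptotic to Irrationally Neutral Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider orbits of holomorphic germs of $\C^2$ that converge to a fixed point along an invariant curve. In one variable P\'erez-Marco proved that no non-trivial orbit converges to an irrationally neutral fixed point. In two variables L\'opez-Hernanz, Raissy, Rib\'on and Sanz described the orbits asymptotic to a hyperbolic or rationally neutral formal curve, and left open whether an irrationally neutral curve can have any. We show that it can. An explicit polynomial map has such an orbit exactly when its rotation number is not a Brjuno number. For Brjuno numbers we rule these orbits out for every germ with an isolated fixed point and second eigenvalue one.
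\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a germ of biholomorphism of $(\C^2,0)$. An irreducible formal curve $\Gamma$ is \emph{invariant} if its parametrization $\varphi$ satisfies $F\circ\varphi=\varphi\circ h$ for a formal diffeomorphism $h$ in one variable. We write $F|_\Gamma$ for $h$. The curve is called attracting, repelling, rationally neutral or irrationally neutral according to the multiplier $h'(0)$.

In one variable it is well understood when orbits converge to a fixed point. They do so in the attracting case, and by the Leau--Fatou flower theorem they do so in the rationally neutral case unless the germ is periodic. The irrationally neutral case, which goes back to Dulac and Fatou, was settled by P\'erez-Marco in 1995 \cite{PM1,PM2}.

\begin{theorem}[P\'erez-Marco]\label{thm:PM}
No orbit of a holomorphic germ of $(\C,0)$ converges to an irrationally neutral fixed point, except for the fixed point itself.
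\end{theorem}

In two variables one can ask for orbits that follow an invariant curve without lying on it. We use the following notion from \cite{LRRS}.

\begin{definition}
Let $\Gamma$ be the formal curve $w=\sum_{j\ge1}h_jz^j$. An orbit $(z_n,w_n)\neq(0,0)$ is \emph{asymptotic} to $\Gamma$ if it converges to the origin and
$$w_n=h_1z_n+\dots+h_Nz_n^N+O(|z_n|^{N+1})\qquad\text{for every }N.$$
For a singular curve one first applies blow-ups to make it smooth.
\end{definition}

\begin{theorem}[L\'opez-Hernanz--Raissy--Rib\'on--Sanz]\label{thm:LRRS}
Suppose that $F|_\Gamma$ is attracting, or rationally neutral and not periodic. Then $F$ has a non-empty finite family of stable manifolds of positive dimension, which consist of orbits asymptotic to $\Gamma$ and eventually contain every such orbit.
\end{theorem}

This theorem was extended to all dimensions in \cite{LRSV}. It is also shown in \cite{LRRS} that repelling curves have no asymptotic orbits, and that both behaviors occur when $F|_\Gamma$ is periodic. One case is left open in the introduction of that paper: can an orbit be asymptotic to an \emph{irrationally neutral} curve? Theorem \ref{thm:PM} suggests a negative answer. So does the work of Lyubich, Radu and Tanase \cite{LRT}, which gives a negative answer when the second eigenvalue has modulus less than one.

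We prove that the answer is positive. Let $\alpha$ be irrational, with convergents $p_k/q_k$. Recall that $\alpha$ is a \emph{Brjuno number} if $\mathcal B(\alpha)=\sum_k q_k^{-1}\log q_{k+1}$ is finite.

\begin{theorem}\label{thm:main}
Let $\alpha$ be irrational and $\lambda=e^{2\pi i\alpha}$. The following are equivalent.
\begin{enumerate}
\item $\alpha$ is not a Brjuno number.
\item The polynomial map
\begin{equation}\label{eq:P}
P(z,w)=\big(\lambda(1-w^{101})(z+z^2),\ w-w^{101}\big)
\end{equation}
has an orbit asymptotic to the invariant line $\{w=0\}$.
\item Some germ with an isolated fixed point and eigenvalues $\lambda$ and $1$ has an orbit asymptotic to an irrationally neutral invariant formal curve.
\end{enumerate}
\end{theorem}

Our setting is suggested by the construction of punctured limit sets by Boc-Thaler, Forn{\ae}ss and Peters \cite{BFP}. Their orbits are attracted parabolically to an invariant line that carries an irrational rotation. They read the skew product as a non-autonomous sequence of one-variable maps, pass to a rotating frame, and detect a drift in a reciprocal coordinate. Their orbits approach circles in a Siegel disk and never reach its center.

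We consider a similar setting in which the Siegel disk has collapsed to a point. The parabolic coordinate $w$ now multiplies a Cremer polynomial by contractions whose infinite product is positive, so the contractions alone cannot bring an orbit to the origin. Near each strong resonance, however, the polynomial itself pulls certain orbits towards the origin and later throws them back. In a reciprocal coordinate we will see that the contractions are just strong enough to prevent the return.

To control the resonances we need two results of Buff and Ch\'eritat \cite{BC04}. We state them for the polynomials
$$f_\ell(z)=e^{\ell}z(1+z),$$
which are conjugate to $e^\ell z+z^2$ by $z\mapsto e^\ell z$.

\begin{theorem}[Buff--Ch\'eritat]\label{thm:BC}
\begin{enumerate}
\item There is a constant $C$ such that, for every Brjuno number $\alpha$, the Siegel disk of $f_{2\pi i\alpha}$ has conformal radius at most $Ce^{-\mathcal B(\alpha)}$.
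\item Let $p/q$ be in lowest terms, $\omega=e^{2\pi ip/q}$ and $\ell(\sigma)=2\pi ip/q+\sigma$. For $0<|\sigma|<q^{-3}$ the iterate $f_{\ell(\sigma)}^q$ has no multiple fixed point. There is a holomorphic function $\chi$ on $\{|t|^q<q^{-3}\}$ with $\chi(0)=0$, $\chi'(0)\neq0$ and
$$f_{\ell(t^q)}(\chi(t))=\chi(\omega t).$$
\end{enumerate}
\end{theorem}

Section 2 contains the construction, which shows that (1) implies (2) in Theorem \ref{thm:main}. Clearly (2) implies (3). In Section 3 we show that (3) implies (1).

\begin{remark}
The use of $\chi$ as a coordinate, and the comparison of $f^q$ with the flow of $t(\sigma-t^q)\partial_t$, are ideas of Ch\'eritat and of Buff and Ch\'eritat, see \cite{BC12}. Slow passage through parabolic parameters in a skew product is also the mechanism behind the wandering domains of \cite{ABDPR}. Theorem \ref{thm:main} is modeled on Yoccoz's theorem that the quadratic polynomial detects the Brjuno condition \cite{Y}. For Gevrey symplectic maps, orbits converging to an elliptic point were constructed in \cite{FMS}.
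\end{remark}

\section{Construction of an asymptotic orbit}

Put $\kappa=1/100$, $w_0=1/2$ and $w_{n+1}=w_n-w_n^{101}$. Then $w_n^{-100}=100n+O(\log n)$, so for $n\ge1$ the numbers $\eps_n=-\log(1-w_n^{101})$ satisfy
\begin{equation}\label{eq:eps}
cn^{-1-\kappa}\le\eps_n\le Cn^{-1-\kappa},\qquad 0\le\eps_n-\eps_{n+1}\le C\eps_n/n.
\end{equation}
Unless stated otherwise, $c$, $C$ and implied constants are positive absolute constants, and \emph{large} means larger than an absolute constant. In particular none of these depends on $\alpha$. Write
$$\ell_*=2\pi i\alpha,\qquad \ell_n=\ell_*-\eps_n.$$
The sequence $(z_n,w_n)$ is an orbit of $P$ exactly when $z_{n+1}=f_{\ell_n}(z_n)$. In this section an \emph{orbit} is such a sequence $(z_n)$, starting at any time. A \emph{denominator} is one of the numbers $q_k$.

\begin{theorem}\label{thm:orbit}
If $\alpha$ is not a Brjuno number, then there is an orbit with $z_n\neq0$ for all $n$ and $z_n\to0$. For every such orbit, $(z_n,w_n)$ is asymptotic to $\{w=0\}$.
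\end{theorem}

We will trap the orbit in a nested sequence of approximate Siegel disks. A \emph{chart} is a univalent map $\psi:\D\to\{|z|<1/2\}$ with $\psi(0)=0$. For $\re x<0$ we say that the point $\psi(e^x)$ has \emph{coordinate} $x$ and \emph{depth} $-\re x$. The lift $\Psi(x)=\log\psi(e^x)$ is univalent, and $\Psi(x)-x$ is a holomorphic function of $e^x\in\D$. If $x$ has depth at least $\eta$, where $0<\eta\le1$, then Koebe's theorems give
\begin{equation}\label{eq:Koebe}
c\eta\le|\Psi'(x)|\le C/\eta,\qquad |(\Psi^{-1})'|\le C/\eta\ \text{ on the disk }D(\Psi(x),c\eta^2).
\end{equation}
Let $\hat f_\ell(y)=y+\ell+\log(1+e^y)$ be the lift of $f_\ell$, and put $G_\ell=\Psi^{-1}\circ\hat f_\ell\circ\Psi$. We measure a chart by its \emph{error} and its \emph{eccentricity},
$$\err(\psi)=\sup_x\big|\hat f_{\ell_*}(\Psi(x))-\Psi(x+\ell_*)\big|,\qquad
\ecc(\psi)=\log\frac{\sup|\psi|}{|\psi'(0)|}.$$
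The letter $\iota$ denotes univalent self-maps of $\D$ that fix $0$. We define $\ecc(\iota)$ by the same formula. The Schwarz lemma gives
\begin{equation}\label{eq:ecc}
\ecc(\psi\circ\iota)\le\ecc(\psi)+\ecc(\iota).
\end{equation}
We will often use that a holomorphic map on a disk of radius $r$, whose derivative is within $s<1$ of $1$, covers the disk of radius $(1-s)r$ about the image of the center.

\begin{lemma}\label{lem:block}
Let $q$ be a denominator, $\eta\le1$, and $\theta=\err(\psi)+|\ell-\ell_*|\le c\eta^2/q$. For $x$ of depth at least $2\eta$ we have
\begin{align}
|G_\ell^j(x)-x-j\ell_*|&\le Cq\theta/\eta\qquad(0\le j\le q),\label{eq:short}\\
|G_\ell^q(x)-x-q\ell|&\le C\theta\eta^{-3}(1+q^2\theta).\label{eq:long}
\end{align}
If the parameter of each factor in these compositions is changed by at most $\tau\le\theta$, then \eqref{eq:short} still holds and the results change by at most $Cq\tau/\eta$.
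\end{lemma}

\begin{proof}
By \eqref{eq:Koebe}, at depth at least $\eta/2$ we can write $G_\ell(x)=x+\ell_*+E(x)$ with $|E|\le C\theta/\eta$ and $|\partial_\ell E|\le C/\eta$. At depth at least $\eta$ Cauchy's estimate gives $|E'|\le C\theta/\eta^2\le1/q$. This proves \eqref{eq:short} and the last statement.

The function $E$ is holomorphic in $e^x$, with value $\ell-\ell_*$ at the origin. This value is therefore its mean over every vertical segment of length $2\pi$. The Denjoy--Koksma inequality \cite{H} bounds the deviation of a Birkhoff sum of length $q$ from $q$ times the mean by the total variation. Hence
$$\Big|\sum_{j<q}E(x+j\ell_*)-q(\ell-\ell_*)\Big|\le C\theta/\eta^2.$$
Replacing $x+j\ell_*$ by $G_\ell^j(x)$ changes the sum by at most $Cq^2\theta^2/\eta^3$, which gives \eqref{eq:long}.
\end{proof}

\begin{lemma}\label{lem:average}
Let $\eta>0$ be small, $q\ge1$ and $G=G_{\ell_*}$. Suppose that at depth at least $2\eta$
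$$|G^j(x)-x-j\ell_*|\le\eta^3\quad(0\le j\le q),\qquad |G^q(x)-x-q\ell_*|\le q\theta'.$$
Then there is a chart $\tilde\psi=\psi\circ\iota$ with
$$\err(\tilde\psi)\le C\theta'/\eta,\qquad |\iota'(0)|=e^{-5\eta},\qquad \ecc(\iota)\le\eta^3.$$
At depth at least $6\eta$ the new coordinate is within $\eta^3$ of $x+5\eta$, and its derivative is within $\eta^2$ of $1$.
\end{lemma}

\begin{proof}
We may assume that $\theta'\le\eta^3$. Put $H(x)=\frac1q\sum_{j<q}(G^j(x)-j\ell_*)$. Then $H(x)-x$ is a holomorphic function of $e^x$ that vanishes at the origin and is bounded by $\eta^3$. At depth at least $3\eta$ we have $|H'-1|\le\eta^2$. Hence $H$ is injective there, and its image contains all points of depth at least $4\eta$. Moreover
$$H(G(x))=H(x)+\ell_*+\tfrac1q\big(G^q(x)-x-q\ell_*\big).$$
By \eqref{eq:Koebe} the chart with lift $\Psi(H^{-1}(x-5\eta))$ has the stated properties.
\end{proof}

Let $B$ and $\tilde B$ be disks in the left halfplane. We say that $(\psi,B)$ at time $n$ \emph{leads to} $(\tilde\psi,\tilde B)$ at time $\tilde n$ if $\tilde\psi$ has the form $\psi\circ\iota$ and the following holds. Every point of $\tilde\psi(e^{\tilde B})$ is the value $z_{\tilde n}$ of an orbit that satisfies $z_n\in\psi(e^B)$ and $z_m\in\psi(\D)$ for $n\le m\le\tilde n$. This relation is transitive. The \emph{depth} of a disk is the depth of its center.

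The next lemma deals with times that are polynomial in a denominator.

\begin{lemma}\label{lem:poly}
Let $q$ be a large denominator, $q^{3/2}\le n\le\tilde n\le2q^{6000}$ and $\err(\psi)\le1/n$. Then there is a chart $\tilde\psi=\psi\circ\iota$ with
$$\err(\tilde\psi)\le1/\tilde n,\qquad |\iota'(0)|\ge\exp(-Cq^{-1/20}),\qquad \ecc(\iota)\le q^{-1/20}.$$
If $B$ has radius $100/q$ and depth at least $q^{-1/40}$, then $(\psi,B)$ at time $n$ leads to $(\tilde\psi,\tilde B)$ at time $\tilde n$, where $\tilde B$ has radius $50/q$ and depth at least $q^{-1/40}/2$.
\end{lemma}

\begin{proof}
Put $\eta=q^{-1/20}$. If a chart has error $\theta\le q^{-3/2}$, then by Lemma \ref{lem:block} we can apply Lemma \ref{lem:average} with $\theta'=C\theta\eta^{-3}q^{-1/2}$. The new chart has error at most $q^{-1/4}\theta$. We obtain $\tilde\psi$ by doing this $24000$ times. The set $\psi(e^B)$ contains all points whose $\tilde\psi$-coordinate lies in a disk of radius $90/q$ and depth at least $q^{-1/40}-C\eta$.

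Let $x_j$ be the $\tilde\psi$-coordinate of an orbit, with $x_n$ of depth at least $3\eta$. At a time $j\in[n,\tilde n]$ we apply Lemma \ref{lem:block} with $\ell=\ell_j$, $\theta\le C/j$ and $\tau=Cq\eps_j/j$. This gives
$$x_{j+q}=x_j+q\ell_j+O\big(\eta^{-3}(1/j+q^2/j^2)\big).$$
We add these estimates over consecutive blocks of length $q$, and use \eqref{eq:short} for a last incomplete block. For $n\le m\le\tilde n$ we get
$$x_m=x_n+c_m+O(\eta^{-3}q^{-1/2}),$$
where $c_m$ does not depend on the orbit and $\re c_m\le0$. The last term is at most $\eta^3$. So the depth never drops below $2\eta$, and the estimates apply inductively. By Cauchy's estimate the derivative of $x_n\mapsto x_{\tilde n}$ is within $\eta^2$ of $1$ at depth at least $4\eta$. The existence of $\tilde B$ follows.
\end{proof}

We call a denominator $q$ \emph{resonant} if the next denominator $q^+$ satisfies $q^+\ge q^{2000}$. In the next four lemmas $q$ is a large resonant denominator, $p/q$ is the corresponding convergent, and
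$$\eta=q^{-1/20},\qquad \delta=\alpha-p/q,\qquad \gamma=2\pi q\delta.$$
We assume that $\delta>0$, as the other case follows by complex conjugation. Then $\pi/q^+\le\gamma\le2\pi/q^+$. Let $n_1=\lceil(q^+)^{3/2}\rceil$, and choose $n_0\in[q^{1000},2q^{1000}]$ with $n_0\equiv n_1\pmod q$. We are given
\begin{itemize}
\item a chart $\psi$ with $\err(\psi)\le1/n_0$, and
\item a disk $B$ of radius $50/q$ and depth at least $q^{-1/40}/2$.
\end{itemize}
Let $\chi$ and $\ell(\sigma)$ be as in Theorem \ref{thm:BC}.

\begin{lemma}\label{lem:chi}
There is $t_0>0$ with $t_0^q\le1/n_0$ such that $\psi_1(u)=\chi(t_0u)$ is a chart of the form $\psi\circ\iota$, with $\ecc(\iota)\le\eta^3$. Moreover $\psi(e^B)\supset\psi_1(e^{B_1})$ for a disk $B_1$ of radius $25/q$ and depth at least $100\eta$.
\end{lemma}

\begin{proof}
For $|\sigma|\le q^{-5}$ and $u=e^x$ with $|u|<e^{-2\eta}$, Lemma \ref{lem:block} gives
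$$G_{\ell(\sigma)}^q(x)-x-2\pi ip=q\sigma+O\big(\eta^{-3}(|\sigma|+1/n_0)\big).$$
By Rouch\'e's theorem the left side has a unique zero $\sigma=S(u)$. It is holomorphic in $u$ and satisfies $|S|\le1/n_0$. For small $t$ the point $\chi(t)$ is fixed by $f_{\ell(t^q)}^q$, so $S(\psi^{-1}(\chi(t)))=t^q$. Hence $S$ vanishes to order $q$ at the origin, and the holomorphic function
$$u\mapsto\prod_{t^q=S(u)}\big(\chi(t)-\psi(u)\big)$$
vanishes identically. In particular $S(u)=0$ forces $\psi(u)=0$. It follows that $S=T^q$, where $T$ is holomorphic on $\{|u|<e^{-2\eta}\}$ and $\chi\circ T=\psi$. So $T$ is univalent.

Put $\hat T(x)=\log T(e^x)$. The functional equation of $\chi$ gives
$$\hat T\big(G_{\ell(S(e^x))}(x)\big)=\hat T(x)+2\pi ip/q,$$
first for small $e^x$ and then by analytic continuation at depth at least $3\eta$. There Koebe's theorem gives $|\hat T'|\le C/\eta$, and
$$G_{\ell(S(e^x))}(x)=x+2\pi ip/q+O(1/(n_0\eta)).$$
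So at depth at least $4\eta$ the function $D(x)=\hat T(x)-x-\log T'(0)$ satisfies
$$|D(x+2\pi ij/q)-D(x)|\le Cq/(n_0\eta^2)\qquad(j\in\mathbb Z).$$
Since $|D'|\le C/\eta$, the oscillation of $D$ on a vertical line is at most $C/(q\eta)$. Its mean is zero, so $|D|\le\eta^3$. We take $t_0=|T'(0)|e^{-5\eta}$ and $\iota(u)=T^{-1}(t_0u)$. Up to an imaginary constant the new coordinate is $x+5\eta+D(x)$, and the lemma follows.
\end{proof}

From now on $y$ is the coordinate in the chart $\psi_1$, and depth refers to this chart. We put $t=t_0e^y$ and introduce the reciprocal coordinate $W$:
$$Z=t^q,\qquad W=1-\frac{2\pi i\delta}{Z},\qquad V=1-\frac1W.$$
Note that $|Z|\le1/n_0$ and
\begin{equation}\label{eq:V}
\frac{d\log W}{dy}=-qV,\qquad V\cdot(2\pi i\delta-Z)=2\pi i\delta.
\end{equation}

\begin{lemma}\label{lem:W}
Let $n\ge n_0$, let $y$ have depth at least $3\eta$, and suppose that $|W|\ge9/10$. Put $M=\delta+|Z|+1/n$. The orbit with coordinate $y$ at time $n$ stays in the chart for $q$ steps, during which $\log W$ increases by
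\begin{equation}\label{eq:W}
-iq\gamma+V\big(q^2\eps_n+O(q^8M^2)\big).
\end{equation}
The derivative of the new value of $\log W$ with respect to the old one is $1+O(q^2\eps_n+q^8M^2)$. Formula \eqref{eq:W} also holds for the map $f_{\ell_*}^q$, with $\eps_n$ and $1/n$ replaced by $0$.
\end{lemma}

\begin{proof}
Let $|\sigma|\le q^{-5}$. We have the exact identity $f_{\ell(\sigma)}(\chi(t))=e^{\sigma-Z}\chi(\omega t)$. By \eqref{eq:Koebe}, at depth at least $\eta$,
$$G_{\ell(\sigma)}(y)=y+2\pi ip/q+O(|\sigma-Z|/\eta).$$
One step therefore multiplies $|\sigma-Z|$ by at most $1+Cq|Z|/\eta$. So at depth at least $2\eta$,
\begin{equation}\label{eq:j}
|G_{\ell(\sigma)}^j(y)-y-2\pi ijp/q|\le Cq|\sigma-Z|/\eta\qquad(0\le j\le q).
\end{equation}
Thus $G_{\ell(\sigma)}^q(y)=y+2\pi ip+q(\sigma-Z)k(\sigma,t)$, where $k$ is holomorphic, $|k|\le q$ and $k(\sigma,0)=1$.

Let $\Pi(Z)$ be the multiplier of $f_{\ell(Z)}^q$ at $\chi(t)$. This is a holomorphic function on $\{|Z|<q^{-3}\}$. It is bounded by $8^q$, because periodic points have modulus at most $3$. Differentiating the last formula in $y$ at $\sigma=Z$ gives
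$$k(Z,t)=\frac{1-\Pi(Z)}{q^2Z}.$$
The right side equals $1$ at the origin and has no zeros, by Theorem \ref{thm:BC}. It is bounded by $C^q$ for $|Z|\le q^{-3}/2$. The Borel--Carath\'eodory inequality, applied to its logarithm, gives $k(Z,t)=1+O(q^4|Z|)$. By Cauchy's estimate in $\sigma$ we get $k(\sigma,t)=1+O(q^6(|\sigma|+|Z|))$ for $|\sigma|\le q^{-5}/2$.

Now take $\sigma=2\pi i\delta-\eps_n$, so that $\ell(\sigma)=\ell_n$. As in Lemma \ref{lem:block}, using the parameters $\ell_{n+j}$ in place of $\ell_n$ changes the result by at most $Cq^2\eps_n/(n\eta)\le q^3/n^2$. Discarding the period $2\pi ip$, we find that in $q$ steps $y$ increases by
$$q(2\pi i\delta-Z-\eps_n)+O(q^7M^2).$$
The second derivative of $\log W$ is $q^2V/W$. So \eqref{eq:W} follows from \eqref{eq:V} and Taylor's formula.

The same estimate holds on the disk of radius $1/(10q)$ about $y$. There $|W|\ge1/2$, and $|V|$ and $M$ change by bounded factors. By Cauchy's estimate the error term in \eqref{eq:W} has $y$-derivative $O(q^9|V|M^2)$. Since $|d\log W/dy|=q|V|$ and $dV/d\log W=1/W$, the statement on the derivative follows.
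\end{proof}

The first term in \eqref{eq:W} rotates $W$, and the orbit is thrown back when $W$ comes close to $1$. The second term moves $W$ away from the unit circle, because $\re V\ge0$ when $|W|\ge1$.

Choose $y_0$, within $\pi/q$ of the center of $B_1$, such that $W(y_0)$ is real and larger than $1$. Put
$$a=\log W(y_0),\qquad d=\min(a,1),\qquad a_*=a-d/50+\gamma^\kappa.$$
Since $e^a-1=2\pi\delta/|Z(y_0)|\ge\gamma n_0/q$, we have
\begin{equation}\label{eq:d}
d\ge\gamma n_0/(2q).
\end{equation}
Each value of $\log W$ in the disk $D_0=D(a,d/100)$ is taken at a point within $1/q$ of $y_0$, and this point lies in $B_1$. On the region $R=\{|W|>e^{a_*}\}$ we have $|W-1|\ge c\max(e^a-1,\gamma^\kappa)$. Hence
\begin{equation}\label{eq:R}
|Z|\le C\min\big(|Z(y_0)|,\gamma^{1-\kappa}\big)\qquad\text{on }R.
\end{equation}
In particular $R$, viewed in the $t$-plane, lies in the chart $\psi_1$ at depth at least $3\eta$.

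\begin{lemma}\label{lem:passage}
Every orbit with $\log W\in D_0$ at time $n_0$ stays in the chart $\psi_1$ until time $n_1$, and then satisfies $\log|W|\ge a_*+\gamma^\kappa$. The derivative of the final value of $\log W$ with respect to the initial value is within $1/2$ of $1$.
\end{lemma}

\begin{proof}
We only consider times congruent to $n_0$ modulo $q$, and all sums run over such times. A subscript $n$ denotes a value along the orbit. Put $\xi_n=\log W_n+i\gamma(n-n_0)$ and $m_n=\log|W_n|$. Whenever Lemma \ref{lem:W} applies,
\begin{equation}\label{eq:xi}
\xi_{n+q}-\xi_n=V_n\big(q^2\eps_n+O(q^8M_n^2)\big).
\end{equation}

We start with the first half turn, $\gamma(n-n_0)\le\pi$. Put $d_n=\min(1,d+\gamma(n-n_0))$. We claim that $|\xi_n-\xi_{n_0}|\le d_n/100$. Suppose that this holds up to time $n$. Then $\log W_n$ is within $d_n/50$ of $a-i\gamma(n-n_0)$, so
$$|W_n|\ge\tfrac9{10}e^a,\qquad cd_n\le|V_n|\le Cd_n.$$
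By \eqref{eq:d} we have $d_n\ge\gamma n/(2q)$. Therefore $|W_n-1|=|V_nW_n|\ge c\max(e^a-1,\gamma n/q)$, which gives $|Z_n|\le C\min(|Z(y_0)|,1/n)$. So Lemma \ref{lem:W} applies, with $M_n\le C/n$, and
\begin{equation}\label{eq:sum}
\sum_{j\le n}(q^2\eps_j+q^8M_j^2)\le C(qn_0^{-\kappa}+q^7/n_0)\le Cq^{-9}.
\end{equation}
Hence $|\xi_{n+q}-\xi_{n_0}|\le Cq^{-9}d_n$, and the claim follows by induction.

Next we take real parts in \eqref{eq:xi}. Since $d_j\le d+\gamma j$, the error terms of the half turn add up to at most
$$Cq^7\big(d/n_0+\gamma\log(1/\gamma)\big)\le d/100+\gamma^{1/2}.$$
Let $\mu\le1/50$ be the largest value of $\max(0,-m_j)$ during the half turn. Then $\re V_j\ge1-e^{-m_j}\ge-2\mu$. By \eqref{eq:sum} we get
$$m_n\ge a-d/50-\gamma^{1/2}-\mu/2.$$
As $a\ge d$, this forces $\mu\le2\gamma^{1/2}$. For $\pi/2\le\gamma(j-n_0)\le\pi$ we have the better bound $\re V_j\ge9/10$. There are at least $1/(q\gamma)$ such times $j$, and at each of them $\eps_j\ge c\gamma^{1+\kappa}$. Together they contribute at least $cq\gamma^\kappa\ge10\gamma^\kappa$. So at the first time after the half turn,
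$$m_n\ge a-d/50-2\gamma^{1/2}+10\gamma^\kappa\ge a_*+8\gamma^\kappa.$$

At later times, as long as the orbit is in $R$, we have $\re V_n\ge0$ and $|V_n|\le2$. By \eqref{eq:R} we also have $M_n\le C\gamma^{1-\kappa}$. Since $n_1\le C\gamma^{-3/2}$ and $q\le C\gamma^{-1/2000}$, the sum of the terms $q^8M_n^2$ over these times, up to $n_1$, is at most $\gamma^{2/5}$. Thus $m_n$ decreases by at most $C\gamma^{2/5}$ in total. By induction $m_n\ge a_*+\gamma^\kappa$ up to time $n_1$.

We have shown along the way that $\sum_{n<n_1}(q^2\eps_n+q^8M_n^2)\le Cq^{-9}$. The statement on the derivative now follows from Lemma \ref{lem:W} and the chain rule.
\end{proof}

\begin{lemma}\label{lem:resonant}
The pair $(\psi,B)$ at time $n_0$ leads to a pair $(\tilde\psi,\tilde B)$ at time $n_1$, where $\tilde\psi=\psi\circ\iota$ satisfies
$$\err(\tilde\psi)\le(q^+)^{-7/4},\qquad \ecc(\iota)\le\frac{\log q^+}{50q}+q^{-1/20},$$
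and $\tilde B$ has radius $100/q^+$ and depth at least $(q^+)^{-1/40}$.
\end{lemma}

\begin{proof}
Choose $b$ with $b^q=-2\pi i\delta e^{-a_*}$. The map
$$u\mapsto t(u)=bu\,(1-e^{-a_*}u^q)^{-1/q}$$
is univalent on $\D$ and satisfies $W=e^{a_*}u^{-q}$. Its image is $R$, together with the origin. Hence $\psi_2(u)=\chi(t(u))$ is a chart of the form $\psi_1\circ\iota_2$. Since $a_*\ge\gamma^\kappa$, we have
$$\ecc(\iota_2)=\frac1q\log\frac1{1-e^{-a_*}}\le\frac{\log q^+}{50q}.$$
The coordinate in this chart is $x=(a_*-\log W)/q$, up to a multiple of $2\pi i/q$, and $dx/dy=V$.

Let $G$ represent $f_{\ell_*}$ in the coordinate $x$. From \eqref{eq:j} with $\sigma=2\pi i\delta$, and from \eqref{eq:V}, we get
$$|G^j(x)-x-j\ell_*|\le Cq\delta/\eta\le\gamma^{9/10}\qquad(0\le j\le q).$$
From Lemma \ref{lem:W} and \eqref{eq:R} we get $|G^q(x)-x-q\ell_*|\le Cq^7\gamma^{2-2\kappa}$. So Lemma \ref{lem:average} applies to $\psi_2$, with $\eta'=(q^+)^{-1/20}$ in place of $\eta$. It gives a chart $\tilde\psi$ with error at most $Cq^6\gamma^{2-2\kappa}/\eta'\le(q^+)^{-7/4}$. The bound on the eccentricity follows from \eqref{eq:ecc}.

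By Lemma \ref{lem:passage} and \eqref{eq:d}, the $\psi_2$-coordinates at time $n_1$ of the orbits starting in $D_0$ cover a disk of radius $d/(200q)\ge1000/q^+$. Its depth is at least $\gamma^\kappa/q\ge2(q^+)^{-1/40}$. Passing to the coordinate of $\tilde\psi$ gives $\tilde B$.
\end{proof}

It remains to see that the charts shrink.

\begin{lemma}\label{lem:radius}
If $q$ is a large denominator and $\err(\psi)\le q^{-7/4}$, then
$$|\psi'(0)|\le C\exp\Big(-\sum_{q_k<q}\frac{\log q_{k+1}}{q_k}\Big).$$
\end{lemma}

\begin{proof}
Let $\alpha'$ have the same continued fraction as $\alpha$ up to the convergent with denominator $q$, followed by ones. Then $|\alpha'-\alpha|\le2q^{-2}$. Put $\eta=q^{-1/20}$. By \eqref{eq:Koebe}, the error of the chart $\psi(e^{-\eta}u)$ with respect to $\alpha'$ is at most
$$q^{-7/4}+Cq^{-2}/\eta\le1/\lceil q^{3/2}\rceil.$$
For each denominator $Q\ge q$ of $\alpha'$ there is another one in $[Q^2,2Q^2]$. So we can apply the first part of Lemma \ref{lem:poly} to $\alpha'$ indefinitely. This produces charts whose errors tend to $0$ and whose derivatives at the origin have modulus at least $c|\psi'(0)|$. Any limit of these charts linearizes $f_{2\pi i\alpha'}$. The Siegel disk of this map therefore has conformal radius at least $c|\psi'(0)|$, and Theorem \ref{thm:BC} gives the result.
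\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:orbit}}]
A \emph{stage} at a denominator $q$ is a pair $(\psi,B)$ at time $n=\lceil q^{3/2}\rceil$, where $\err(\psi)\le1/n$ and $B$ has radius $100/q$ and depth at least $q^{-1/40}$. For a large denominator $q$, the chart $\psi(u)=u/(2n)$ and the disk centered at $-1$ form a first stage.

Given a stage at $q$, let $q'$ be the smallest denominator that is at least $q^2$. Let $\hat q$ be its predecessor, so that $q\le\hat q<q^2$. No denominator in $[q,q')$ other than $\hat q$ can be resonant.
\begin{itemize}
\item If $\hat q$ is not resonant, then $q'<q^{4000}$. By Lemma \ref{lem:poly} our stage leads to a stage at $q'$.
\item If $\hat q$ is resonant, we use Lemma \ref{lem:poly} up to the time $n_0\le2q^{2000}$ associated with $\hat q$. We then apply Lemma \ref{lem:resonant} at $\hat q$, and again reach a stage at $q'$.
\end{itemize}
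In both cases we replace the disks by smaller concentric ones when necessary.

We obtain a sequence of stages $(\psi_j,B_j)$, each leading to the next; from here on the subscript numbers the stages. Let $\beta_j$ be the sum of $q^{-1}\log q^+$ over the resonant denominators passed before the $j$-th stage. Denominators grow exponentially, so the non-resonant ones contribute a finite amount to $\mathcal B(\alpha)$. Since $\alpha$ is not a Brjuno number, it follows that $\beta_j\to\infty$.

By \eqref{eq:ecc} and Lemmas \ref{lem:poly} and \ref{lem:resonant} we have $\ecc(\psi_j)\le C+\beta_j/50$. If the $j$-th stage comes directly after a resonant denominator, then Lemma \ref{lem:radius} gives $|\psi_j'(0)|\le Ce^{-\beta_j}$. For these $j$,
$$\sup|\psi_j|\le Ce^{-49\beta_j/50}.$$
The sets $\psi_j(\D)$ are nested, so they shrink to the origin.

For each $j$, consider the initial points in the closure of $\psi_0(e^{B_0})$ whose orbit, for every $i<j$, stays in the closure of $\psi_i(\D)$ between the $i$-th stage and the next. These sets are compact, nested and non-empty. The orbit of a point in their intersection converges to $0$. It never equals $0$, because the initial point is non-zero and $|z_n|\le1/2$.

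Finally let $(z_n)$ be any orbit with $z_n\ne0$ and $z_n\to0$, and fix $N$. Constants may now depend on $N$ and on the orbit. Since $\lambda$ is not a root of unity, there is a polynomial $\phi(z)=z+\cdots$ with $\phi(f_{\ell_*}(z))=\lambda\phi(z)+O(z^{N+1})$. Then
$$\phi(z_{n+1})=\lambda\phi(z_n)\big(1+O(\eps_n+|z_n|^N)\big).$$
So for large $n$ the numbers $s_n=|\phi(z_n)|^{-N}$ satisfy $s_{n+1}\le(1+C\eps_n)s_n+C$. As $\sum\eps_n<\infty$, we get $s_n=O(n)$. Hence $w_n=O(n^{-1/100})=O(|z_n|^{N/100})$. Since $N$ is arbitrary, the orbit is asymptotic to $\{w=0\}$.
\end{proof}

\section{Brjuno rotation numbers}

We now turn to the converse. The argument uses a normal form along the Siegel disk, in the spirit of \cite{BBP}.

\begin{theorem}\label{thm:Brjuno}
Let $\alpha$ be a Brjuno number, and let $F$ be a germ with an isolated fixed point and eigenvalues $\lambda=e^{2\pi i\alpha}$ and $1$. Then no orbit of $F$ is asymptotic to an irrationally neutral invariant formal curve.
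\end{theorem}

A theorem of P\"oschel \cite{Po} provides a smooth invariant analytic curve, tangent to the eigenspace of $\lambda$, on which $F$ is linearizable. Its hypothesis is the Brjuno condition on the divisors $\lambda^k-\lambda$ and $\lambda^k-1$ for $k\ge2$, which holds here. So we can choose coordinates in which $F(z,0)=(\lambda z,0)$.

The axis $\{w=0\}$ is the only irrationally neutral invariant curve. Indeed, suppose that $F\circ\varphi=\varphi\circ h$ and that $w\circ\varphi$ vanishes to a finite order $l$. Since $w\circ F=w(1+O(z,w))$, we get $h'(0)^l=1$.

\begin{lemma}\label{lem:normal}
There are an integer $k\ge1$ and local coordinates, in which the axis is still $\{w=0\}$, such that
$$F(z,w)=\big(\lambda z(1+A(w))+O(w^{3k}),\ w-w^{k+1}+O(w^{2k+1})\big),$$
where $A$ is a polynomial with $A(0)=0$.
\end{lemma}

\begin{proof}
Write $F=(\lambda z+\sum_{j\ge1}g_j(z)w^j,\ \sum_{j\ge1}h_j(z)w^j)$. Since $|\lambda^m-1|^{1/m}\to1$, the operators $\phi\mapsto\phi(\lambda z)-\phi(z)$ and $\phi\mapsto\phi(\lambda z)-\lambda\phi(z)$ can be inverted on convergent series, modulo constants and modulo multiples of $z$ respectively.

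A change of the form $w\mapsto we^{\phi(z)}$ makes $h_1\equiv1$. After that, the change $(z+\phi(z)w^j,\ w+\tilde\phi(z)w^{j+1})$ adds $\phi(\lambda z)-\lambda\phi(z)$ to $g_j$, adds $\tilde\phi(\lambda z)-\tilde\phi(z)$ to $h_{j+1}$, and leaves the earlier coefficients alone. So for any $N$ we can arrange that
$$F=\big(\lambda z(1+A(w))+O(w^N),\ w+A_1(w)+O(w^{N+1})\big),$$
where $A$ and $A_1$ are polynomials, $A(0)=0$ and $A_1=O(w^2)$.

Let $\nu$ be the multiplicity of the fixed point, and take $N=3\nu$. If $A_1$ vanishes to order $k+1\le\infty$, then the components of $F-\mathrm{Id}$ lie in the ideal $(z,w^{\min(N,k+1)})$. Hence $k+1\le\nu$. A polynomial change of the variable $w$ now gives the required form.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:Brjuno}}]
Suppose that $(z_n,w_n)$ is asymptotic to the axis, and work in the coordinates of Lemma \ref{lem:normal}. On the axis $F$ is a rotation, so $w_n\ne0$. We have $w_{n+1}^{-k}=w_n^{-k}+k+O(w_n^k)$ and $w_{n+1}/w_n\to1$. Hence there is a $k$-th root of unity $\zeta$ with
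$$w_n=\zeta(kn)^{-1/k}\big(1+O(n^{-1}\log n)\big).$$
Since $w_n=O(|z_n|^N)$ for every $N$, we get $\log|z_n|=o(\log n)$. In particular $w_n^{3k}/z_n=O(n^{-2})$. So there are real numbers $c_1,\dots,c_k$ with
$$\log|z_{n+1}|-\log|z_n|=\sum_{j=1}^kc_jn^{-j/k}+O(n^{-1-1/k}\log n).$$
If all $c_j$ vanish, then $|z_n|$ has a positive limit. Otherwise $\big|\log|z_n|\big|$ grows at least as fast as a positive multiple of $\log n$. Both cases are impossible.
\end{proof}

Theorems \ref{thm:orbit} and \ref{thm:Brjuno} together prove Theorem \ref{thm:main}.

\begin{remark}
The proof of Theorem \ref{thm:Brjuno} uses both that the fixed point is isolated and that the second eigenvalue is $1$. We do not know whether the Brjuno condition on the curve excludes asymptotic orbits when the second eigenvalue is an arbitrary number of modulus one.
\end{remark}

\end{document}
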